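\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
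\newtheorem{rem}[equation]{Remark}

\title[Boundedness of the double layer potential]{Boundedness of the double layer potential and a converse to David's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^{d+1}$ be any set of locally finite perimeter, with surface measure $\sigma$, outer normal $\nu$ and double layer potential $K$. Let $1<p\leq q<\infty$ and $\alpha/d=1/p-1/q$. We prove that
\[
\sup_{B=B(x,r)}\sigma(B)^{-\alpha/d}\Big(\frac{1}{r^d}\int_B\abs{\nu-\ave{\nu}_B}\ud\sigma\Big)\lesssim\Norm{K}{L^p(\sigma)\to L^q(\sigma)},
\]
and that the two sides are comparable when $p<q$. In particular, the double layer potential of a rectifiable Jordan curve is bounded on $L^p$ exactly when the curve is Ahlfors regular. For $p<q$, that of a bounded set maps $L^p$ to $L^q$ exactly when $\alpha\le1$ and the set is a $C^{1,\alpha}$ domain. In the plane, the boundedness of $K$ implies that of the Cauchy integral, and hence the uniform rectifiability of an Ahlfors regular boundary. In every higher dimension uniform rectifiability can fail, and the boundedness of $K$ can depend on $p$. The oscillation estimate adapts a method for commutator lower bounds: off-support testing.
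\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Singular integrals on curves and surfaces}
The double layer potential goes back to the work of C.~Neumann on the Dirichlet problem. For $\Omega\subset\R^{d+1}$ with surface measure $\sigma$ and outer unit normal $\nu$, it is the operator
\begin{equation}\label{eq:K}
Kf(x)=p.v.\int k(x,y)f(y)\ud\sigma(y),\qquad k(x,y)=\frac{\nu(y)\cdot(y-x)}{\omega\abs{x-y}^{d+1}},
\end{equation}
where $\omega$ is the area of the unit sphere.\footnote{Notation is collected in Section \ref{sect:notation}.} On a bounded $C^{1,\alpha}$ domain the kernel is $O(\abs{x-y}^{\alpha-d})$, so that $K:L^p\to L^q$ for $\alpha/d=1/p-1/q$. On rougher boundaries one writes
\begin{equation}\label{eq:KR}
Kf=\frac1\omega\sum_{i=1}^{d+1}\calR_i(\nu_if),\qquad \calR_if(x)=p.v.\int\frac{y_i-x_i}{\abs{x-y}^{d+1}}f(y)\ud\sigma(y),
\end{equation}
and estimates the Riesz transforms $\calR_i$, or in the plane the Cauchy integral $\calC=\calR_1-i\calR_2$. For Lipschitz boundaries this was done by Calder\'on \cite{Cal} and by Coifman, McIntosh and Meyer \cite{CMM}. The reach of this approach is now known exactly.

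\begin{defn}
A measure $\sigma$ is upper regular if $\sigma(B(x,r))\leq Cr^d$ for all balls. A closed set $\Sigma$ is Ahlfors regular if $\calH^d(\Sigma\cap B(x,r))$ is comparable to $r^d$ for $x\in\Sigma$ and $0<r<\diam\Sigma$. It is uniformly rectifiable if, in addition, a fixed proportion of each such $\Sigma\cap B(x,r)$ lies in the image of a $d$-dimensional ball of radius $r$ under a map with a fixed Lipschitz constant.
\end{defn}

\begin{thm}[\cite{Dav84,Dav91,MMV,NToV}]\label{thm:known}
Let $1<p<\infty$.
\begin{enumerate}[$(i)$]
\item The Cauchy integral of a rectifiable Jordan curve is bounded on $L^p$ if and only if the curve is Ahlfors regular.
\item The $d+1$ Riesz transforms of an Ahlfors regular set $\Sigma\subset\R^{d+1}$ are all bounded on $L^p$ if and only if $\Sigma$ is uniformly rectifiable.
\end{enumerate}
\end{thm}

Part $(i)$ and the sufficiency in $(ii)$ are due to David, with bounds that depend only on $p$ and the geometric constants. The necessity in $(ii)$ is due to Mattila, Melnikov and Verdera for $d=1$, and to Nazarov, Tolsa and Volberg in general.

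\subsection{The converse problem for the double layer potential}
All of the above conditions are sufficient for $K$. We ask whether they are necessary.
\begin{enumerate}[(Q1)]
\item If $K$ is bounded on $L^p$, is $\sigma$ upper regular?
\item If the boundary is Ahlfors regular and $K$ is bounded on $L^p$, is the boundary uniformly rectifiable?
\item If $K:L^p\to L^q$ with $p<q$, is the boundary of class $C^{1,\alpha}$?
\end{enumerate}
For the vector of Riesz transforms, (Q1) is elementary, because the kernel has size $\abs{x-y}^{-d}$ everywhere. The kernel $k$ vanishes on every flat piece of the boundary, and on a stack of nearly parallel sheets it can be small at each single scale.

On the space of continuous functions, the boundedness of $K$ was characterized by Kr\'al and by Burago and Maz'ya, and their condition implies upper regularity; see \cite{Kral,BM}. The closest $L^p$ results that we know assume the Ahlfors regularity beforehand and involve further operators. Hofmann, Mitrea and Taylor \cite{HMT}, and Mar\'in, Martell and D., I.\ and M.~Mitrea \cite{M5}, control the oscillation of $\nu$ on uniformly rectifiable boundaries by $K$ together with all the commutators $[\nu_j,\calR_i]$. Among Ahlfors regular domains, D.~Mitrea, M.~Mitrea and Verdera \cite{MiMiV} characterize the $C^{1,\alpha}$ ones, $\alpha<1$, by the H\"older continuity of all $\calR_i1$; see \cite{M4} for a recent extension. To our knowledge, (Q1)--(Q3) have been open for $K$ alone. We answer all three.

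\subsection{Lower bounds for commutators}
Our model for (Q3) is the following result of Hyt\"onen, Oikari and Sinko.

\begin{thm}[\cite{HOS}]
Let $T$ be a non-degenerate Calder\'on--Zygmund operator on $\R^d$, let $1<p\leq q<\infty$ and $\alpha/d=1/p-1/q$, and let $\mu^p\in A_p$, $\lambda^q\in A_q$ and $w^{1+\alpha/d}=\mu/\lambda$. For complex-valued $b\in L^1_{\rm loc}$,
\[
\Norm{[b,T]}{L^p(\mu^p)\to L^q(\lambda^q)}\sim\sup_Q w(Q)^{-1-\alpha/d}\int_Q\abs{b-\ave{b}_Q}.
\]
\end{thm}

Its lower bound rests on the approximate weak factorization of Hyt\"onen \cite{Hy}. One tests on two separated sets, freezes the kernel there, and absorbs the error. In \cite{HOS} the outcome is measured by the superadditive set function $w(Q)^{1+\alpha/d}$. A further point of \cite{HOS} is that the test survives when a cube is replaced by \emph{any} major subset, so that the subset may be chosen to have some other useful property. There the property is disjointness.

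We run the approximate weak factorization with $\nu(y)\cdot(y-x)$ in place of $b(x)-b(y)$. For (Q1), the obstacle is that the points $x$ at which $k(x,y)$ is non-degenerate may all lie off the surface, where the hypothesis says nothing. We therefore use a fixed point to find a major subset whose potential is bounded on the subset itself. The maximum principle then carries the bound to the points of non-degeneracy. The same subsets settle (Q2) in the plane, where $K$ is tied to a commutator with the complex-valued symbol $\nu^2$.

\section{Main definitions and results}

Throughout, $d\geq1$ and $n=d+1$. The set $\Omega\subset\R^n$ has locally finite perimeter, and both $\Omega$ and its complement have positive measure. We write $\partial^*\Omega$ for the reduced boundary, $\nu$ for the outer normal on it, $\sigma=\calH^d|_{\partial^*\Omega}$, and $\Sigma=\overline{\partial^*\Omega}$ for the support of $\sigma$.

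\begin{defn}
Let $K_\varepsilon$ be given by \eqref{eq:K} with the integral restricted to $\abs{x-y}>\varepsilon$, acting on bounded functions of bounded support, and let $K^*_\varepsilon$ be its transpose. We set
\[
\Norm{K}{L^p\to L^q}=\sup_{\varepsilon>0}\Norm{K_\varepsilon}{L^p(\sigma)\to L^q(\sigma)},
\]
and call $K$ bounded if this is finite. The same convention applies to $\calR_i$ and $\calC$.
\end{defn}

\begin{defn}
For $0\leq\alpha<d$ and a ball $B=B(x,r)$ with $x\in\Sigma$, let
\[
\calO^\alpha_\sigma(\nu;B)=\sigma(B)^{-\alpha/d}\Big(\frac1{r^d}\int_B\abs{\nu-\ave{\nu}_B}\ud\sigma\Big),\qquad \Norm{\nu}{\BMO^\alpha_\sigma}=\sup_B\calO^\alpha_\sigma(\nu;B).
\]
\end{defn}

\begin{rem}
Since we divide by $r^d$, this oscillation also detects the size of $\sigma$. The Gauss--Green formula, applied to radial cut-offs, gives $\abs{\int_B\nu\ud\sigma}\leq\omega r^d$. Hence
\begin{equation}\label{eq:size}
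\sigma(B)-\omega r^d\leq\int_B\abs{\nu-\ave{\nu}_B}\ud\sigma\leq2\sigma(B).
\end{equation}
In particular, $\Norm{\nu}{\BMO^0_\sigma}<\infty$ if and only if $\sigma$ is upper regular.
\end{rem}

The first theorem answers (Q1) and (Q3).

\begin{thm}\label{thm:main}
Let $1<p\leq q<\infty$ and $\alpha/d=1/p-1/q$. Then
\begin{equation}\label{eq:main}
\Norm{\nu}{\BMO^\alpha_\sigma}\lesssim\Norm{K}{L^p\to L^q}.
\end{equation}
If $p<q$, then also $\Norm{K}{L^p\to L^q}\lesssim_{p,q}\Norm{\nu}{\BMO^\alpha_\sigma}$.
\end{thm}

The answer to (Q2) depends on the dimension.

\begin{thm}\label{thm:plane}
Let $d=1$ and $1<p,s<\infty$. Then
\[
\Norm{K}{L^s\to L^s}\lesssim\Norm{\calC}{L^s\to L^s}\lesssim_s1+\Norm{K}{L^p\to L^p}.
\]
In particular, if $\Sigma$ is Ahlfors regular and $\sigma=\calH^1|_\Sigma$, then $K$ is bounded on $L^p$ if and only if $\Sigma$ is uniformly rectifiable.
\end{thm}

\begin{thm}\label{thm:example}
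Let $d\geq2$ and $1\leq p_0<\infty$. There is a bounded connected open set $\Omega\subset\R^{d+1}$ with $\sigma=\calH^d|_{\partial\Omega}$ such that $\partial\Omega$ is Ahlfors regular but not uniformly rectifiable, and for $1<p<\infty$,
\[
\Norm{K}{L^p\to L^p}<\infty\quad\mbox{iff}\quad p\geq p_0.
\]
\end{thm}

For $p=q$ and $d\geq2$ we do not characterize all sets with bounded $K$. By Theorem \ref{thm:example}, any such characterization has to depend on $p$. For the usual domains of potential theory, however, the answer is complete.

\subsection{Interpretation for curves and domains}
An open set $\Omega$ has two-sided corkscrews if, for some $c>0$ and all $x\in\partial\Omega$ and $0<r<\diam\partial\Omega$, both $B(x,r)\cap\Omega$ and $B(x,r)\setminus\Omega$ contain a ball of radius $cr$.

\begin{cor}\label{cor:david}
Let $\Omega$ be the interior of a rectifiable Jordan curve in $\R^2$, or an open set of locally finite perimeter in $\R^{d+1}$ with two-sided corkscrews. Let $1<p<\infty$. Then $K$ is bounded on $L^p$ if and only if $\partial\Omega$ is Ahlfors regular.
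\end{cor}

\begin{proof}
In both cases $\sigma=\calH^d|_{\partial\Omega}$, by Green's theorem and by Federer's theorem \cite[Chapter 16]{Mag}, respectively. The lower Ahlfors bound follows from connectedness or from \eqref{eq:iso} below. So the necessity follows from \eqref{eq:main} and \eqref{eq:size}. The sufficiency follows from \eqref{eq:KR} and Theorem \ref{thm:known}, since an Ahlfors regular boundary with two-sided corkscrews is uniformly rectifiable \cite{DJ}.
\end{proof}

\begin{cor}\label{cor:lyap}
Let $\Omega$ be a bounded set of finite perimeter, $1<p<q<\infty$ and $\alpha/d=1/p-1/q$. Then $K:L^p\to L^q$ is bounded if and only if $\alpha\leq1$ and $\Omega$ agrees, up to a null set, with an open set of class $C^{1,\alpha}$.
\end{cor}

\begin{proof}
A bounded $C^{1,\alpha}$ set clearly has $\Norm{\nu}{\BMO^\alpha_\sigma}<\infty$. Conversely, if this norm is finite, then $\nu$ extends to an $\alpha$-H\"older function on $\Sigma$ by Proposition \ref{prop:holder}. A set of finite perimeter whose normal is continuous on $\Sigma$ agrees almost everywhere with a $C^1$ open set \cite[Theorem 4.11]{Giu}, which is then of class $C^{1,\alpha}$. If $\alpha>1$, the normal would be locally constant, which is impossible on a closed hypersurface. Now apply Theorem \ref{thm:main}.
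\end{proof}

\subsection{Notation}\label{sect:notation}
\begin{itemize}
\item Balls are open, and all sets and functions are Borel. Averages $\ave{f}_B=\fint_Bf$, pairings $\ave{f,g}=\int fg$ and integrals with no marked measure are taken with respect to $\sigma$.
\item Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$ and on the indicated subscripts.
\item We write $v(x,r)=\abs{\Omega\cap B(x,r)}/\abs{B(x,r)}$, with Lebesgue measure in $\R^n$.
\item We use three standard facts \cite[Chapters 12 and 15]{Mag}. The Gauss--Green formula $\int_\Omega\nabla\varphi\ud y=\int\varphi\nu\ud\sigma$ holds for compactly supported Lipschitz $\varphi$. The relative isoperimetric inequality reads
\begin{equation}\label{eq:iso}
\min\{v(x,r),1-v(x,r)\}^{d/n}\lesssim r^{-d}\sigma(B(x,r)).
\end{equation}
By the blow-up theorem, if $x\in\partial^*\Omega$ and $r\to0$, then $\ave{\nu}_{B(x,r)}\to\nu(x)$, the ratio $r^{-d}\sigma(B(x,r))$ tends to the volume of the unit ball of $\R^d$, and $(\Omega-x)/r\to\{z:z\cdot\nu(x)<0\}$ in $L^1_{\rm loc}$.
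\end{itemize}

\section{On off-support testing}

In this section and in Section \ref{sect:lower}, we let $0\leq\alpha<d$ and $\beta=1+\alpha/d$. We assume that $0<N<\infty$ satisfies
\begin{equation}\label{eq:off}
\Big|\iint k(x,y)f(y)g(x)\ud\sigma(y)\ud\sigma(x)\Big|\leq N\sigma(E)^\beta
\end{equation}
whenever $E$ is bounded, $\abs{f},\abs{g}\leq1_E$, and the sets $\{f\neq0\}$ and $\{g\neq0\}$ are at a positive distance. Since $1/p+1/q'=\beta$, any $N\geq\Norm{K}{L^p\to L^q}$ will do. Our lower bounds use nothing else, so they hold equally if $K$ is defined by principal values.

The first proposition is our version of the approximate weak factorization argument. It needs no information about $\sigma$.

\begin{prop}\label{prop:awf}
For all bounded sets $E$ and all $r>0$,
\[
\iint_{\{(x,y)\in E\times E:\abs{x-y}\leq r\}}\abs{\nu(y)\cdot(y-x)}\lesssim Nr^{n}\sigma(E)^\beta.
\]
\end{prop}

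\begin{proof}
Write $F(x,y)=\nu(y)\cdot(y-x)$ and $\delta=1/(16n(n+1))$. Let $U,V\subset E$ have diameter at most $\delta s$ and distance $t\in[s/4,s]$. We first estimate the finite quantity $I=\iint_{U\times V}\abs{F}$.

The functions $F(\cdot,y)$ are affine, so they lie in a subspace $X$ of the real space $L^1(\sigma|_U)$ with $\dim X\leq n+1$. Take an Auerbach basis of $X$ and extend its coordinate functionals by the Hahn--Banach theorem. This gives at most $n+1$ real functions with $\abs{g_i}\leq1_U$ and $\Norm{\phi}{L^1}\leq\sum_i\abs{\ave{\phi,g_i}}$ for $\phi\in X$. Apply this to $\phi=F(\cdot,y)$ and integrate over $y\in V$. For one of these functions $g$, and for $f(y)=1_V(y)\operatorname{sgn}\ave{F(\cdot,y),g}$, we get
\[
I\leq(n+1)\iint F(x,y)f(y)g(x).
\]
On $U\times V$ we have $0\leq1-t^n\abs{x-y}^{-n}\leq8n\delta$, that is, $\abs{F-\omega t^nk}\leq8n\delta\abs{F}$. Thus \eqref{eq:off} gives
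\[
I\leq(n+1)\omega t^nN\sigma(U\cup V)^\beta+\tfrac12I,\qquad\text{so}\qquad I\lesssim Ns^n\big(\sigma(U)^\beta+\sigma(V)^\beta\big).
\]

Partition $E$ by a grid of cubes of diameter $\delta s$. Every pair in $E\times E$ with $s/2<\abs{x-y}\leq s$ lies in a product $U\times V$ of two pieces as above, and each piece occurs in boundedly many such products. Since $\beta\geq1$, we have $\sum_U\sigma(U)^\beta\leq\sigma(E)^\beta$. These pairs therefore contribute $O(Ns^n\sigma(E)^\beta)$. Sum over $s=2^{-j}r$, $j\geq0$.
\end{proof}

\begin{prop}\label{prop:trunc}
If $E$ is bounded, $\abs{f}\leq1_E$ and $\varepsilon>0$, then
\[
\int_E\big(\abs{K_\varepsilon f}+\abs{K_\varepsilon^*f}\big)\lesssim N\sigma(E)^\beta.
\]
\end{prop}

\begin{proof}
It suffices to bound $\ave{K_\varepsilon f,g}$ for $\abs{f},\abs{g}\leq1_E$. Let $Q_a=\ell(a+[0,1)^n)$, $a\in\Z^n$, have diameter $\varepsilon/2$. Call $a$ and $a'$ neighbours if $\abs{a-a'}_\infty\leq1$. Let $J$ be the integral of $k(x,y)f(y)g(x)$ over the union of those $Q_a\times Q_{a'}$ for which $a,a'$ are not neighbours. The difference $J-\ave{K_\varepsilon f,g}$ only involves pairs with $\ell\leq\abs{x-y}\leq\varepsilon$, so it is $O(N\sigma(E)^\beta)$ by Proposition \ref{prop:awf}.

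We bound $J$ by a standard decoupling. Fix cosets $\mathcal A,\mathcal A'$ of $3\Z^n$ in $\Z^n$. Each $a'\in\mathcal A'$ has exactly one neighbour $\pi(a')\in\mathcal A$. Let $\xi_a$, $a\in\mathcal A$, be independent and uniform in $\{0,1\}$. The functions
\[
f\sum_{a'\in\mathcal A'}(1-\xi_{\pi(a')})1_{Q_{a'}},\qquad g\sum_{a\in\mathcal A}\xi_a1_{Q_a}
\]
are admissible in \eqref{eq:off}. The expectation of $\xi_a(1-\xi_{\pi(a')})$ is $0$ for neighbours and $\frac14$ otherwise. Taking expectations and summing over the cosets gives $\abs{J}\leq4\cdot9^nN\sigma(E)^\beta$.
\end{proof}

We now choose the major subsets. The pointwise bound below recalls the dualization of weak $(1,1)$ estimates in \cite{DO} and the variational argument of \cite{ENV}. We have no weak $(1,1)$ estimate, and $K^*$ has no harmonic extension, so we use a fixed point instead.

\begin{prop}\label{prop:major}
Let $E$ be bounded with $\sigma(E)>0$, and let $\varepsilon>0$. There is a function $0\leq u\leq1_E$ such that $\sigma(\{u=1\})\geq\frac12\sigma(E)$ and
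\[
\abs{K_\varepsilon(\nu u)(x)}+\abs{K_\varepsilon^*u(x)}\lesssim N\sigma(E)^{\alpha/d}\qquad\text{whenever }u(x)>0.
\]
Here $K_\varepsilon$ acts on $\nu u$ componentwise.
\end{prop}

\begin{proof}
Let $\mathcal U=\{u\in L^2(\sigma|_E):0\leq u\leq1\}$ and $Su=\abs{K_\varepsilon(\nu u)}+\abs{K_\varepsilon^*u}$. By Proposition \ref{prop:trunc}, there is $\lambda\sim N\sigma(E)^{\alpha/d}$ with $\int_ESu\leq\frac12\lambda\sigma(E)$ for all $u\in\mathcal U$. Put $\chi(t)=\min\{1,(2-t/\lambda)_+\}$.

The truncated kernel is bounded, so $K_\varepsilon$ and $K_\varepsilon^*$ are Hilbert--Schmidt on $L^2(\sigma|_E)$. Hence $u\mapsto\chi(Su)$ maps the closed convex set $\mathcal U$ continuously into a compact subset of itself. By Schauder's theorem it has a fixed point $u$. After a change on a null set, $u=1_E\chi(Su)$ everywhere. Then $Su<2\lambda$ on $\{u>0\}$. Moreover, $u=1$ on $E\cap\{Su\leq\lambda\}$, which has measure at least $\frac12\sigma(E)$ by Chebyshev's inequality.
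\end{proof}

\section{Boundedness}

\subsection{Lower bound}\label{sect:lower}
We begin with the size of $\sigma$. For $\alpha=0$, the next proposition already answers (Q1).

\begin{prop}\label{prop:growth}
Every ball $B=B(x_0,r)\subset\R^n$ satisfies
\[
\sigma(B)\lesssim r^d\big(1+N\sigma(B)^{\alpha/d}\big).
\]
\end{prop}

\begin{proof}
Suppose that $\sigma(B)>0$. By the blow-up theorem, there are $\tau>0$ and $E\subset B$ such that $\sigma(E)\geq\frac12\sigma(B)$ and $\sigma(B(x,s))\lesssim s^d$ for all $x\in E$ and $s\leq\tau$. Fix $\varepsilon<\min\{r,\tau\}$ with $\varepsilon\tau^{-n}\sigma(B)\leq1$. Take $u$ from Proposition \ref{prop:major}, put $G=\{u>0\}$, and consider
\[
D(x)=\int k(x,y)\nu(y)u(y)\ud\sigma(y)\in\R^n.
\]
This function is harmonic outside $\overline G$ and vanishes at infinity.

Let $\dist(x,G)=\varepsilon$, and pick $x'\in G$ with $\abs{x-x'}\leq2\varepsilon$. We use the size of $k$ when $\abs{x'-y}\leq4\varepsilon$, and its smoothness in the first variable otherwise, to get
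\[
\abs{D(x)-K_\varepsilon(\nu u)(x')}\lesssim\int_E\frac{\varepsilon\ud\sigma(y)}{(\varepsilon+\abs{x'-y})^{n}}\lesssim1+\varepsilon\tau^{-n}\sigma(B)\lesssim1.
\]
By the choice of $u$ and the maximum principle,
\begin{equation}\label{eq:D}
\abs{D(x)}\lesssim1+N\sigma(B)^{\alpha/d}\qquad\text{whenever }\dist(x,G)\geq\varepsilon.
\end{equation}

We test at $x_i=x_0-Are_i$, where $e_1,\dots,e_n$ is the standard basis and $A\geq3$. For $y\in B$,
\[
k(x_i,y)=\omega^{-1}(Ar)^{-d}\big(\nu_i(y)+O(1/A)\big).
\]
Since $\sum_i\nu_i^2=1$, a large dimensional constant $A$ gives
\[
\sum_{i=1}^nD_i(x_i)\geq\frac{1}{2\omega(Ar)^d}\int u\gtrsim\frac{\sigma(B)}{r^d}.
\]
Compare this with \eqref{eq:D}.
\end{proof}

By \eqref{eq:size}, this proves \eqref{eq:main} on the balls with $N\sigma(B)^{\alpha/d}\gtrsim1$. To treat the others, let $\eta>0$ be a small dimensional constant and put
\[
\rho=\sup\{r>0:Nr^\alpha\leq\eta\}\in[0,\infty],\qquad\sup\emptyset=0.
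\]
The implicit constants in the next three lemmas do not depend on $\eta$.

\begin{lem}\label{lem:reg}
Let $r<\rho$. Then $\sigma(B(x,r))\lesssim r^d$ for $x\in\R^n$, and $\sigma(B(x,r))\gtrsim r^d$ for $x\in\Sigma$.
\end{lem}

\begin{proof}
For $\theta=r^{-d}\sigma(B(x,r))$, Proposition \ref{prop:growth} gives $\theta\lesssim1+\eta\theta^{\alpha/d}\leq1+\eta(1+\theta)$. This proves the upper bound.

For the lower bound, let $\phi(t)=(1-t^n)_+$ and $0<\varepsilon<s$. The vector field
\[
y\mapsto\frac{y-x}{\omega\abs{y-x}^n}\Big(\phi\Big(\frac{\abs{y-x}}s\Big)-\phi\Big(\frac{\abs{y-x}}\varepsilon\Big)\Big)
\]
is Lipschitz and compactly supported. Its divergence is $1_{B(x,\varepsilon)}/\abs{B(x,\varepsilon)}-1_{B(x,s)}/\abs{B(x,s)}$. Let $B=B(x_0,s)$ with $x_0\in\partial^*\Omega$ and $2s<\rho$. For $x\in B$, the Gauss--Green formula and Fubini's theorem give
\[
v(x,\varepsilon)-v(x,s)=\int_0^1(K_{\varepsilon t}-K_{st})1_{2B}(x)\,nt^{d}\ud t.
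\]
We integrate the absolute value over $B$, use Proposition \ref{prop:trunc}, and let $\varepsilon\to0$. This yields
\begin{equation}\label{eq:half}
\int_B\big|v(x,s)-\tfrac12\big|\ud\sigma(x)\lesssim N\sigma(2B)^\beta\lesssim\eta\,\sigma(2B).
\end{equation}
Suppose that $\sigma(2B)\leq c(2s)^d$ for a small dimensional constant $c$. By \eqref{eq:iso} on $2B$, the integrand in \eqref{eq:half} is then at least $\frac14$. Hence $\sigma(B)\leq2^{-d-1}\sigma(2B)$ if $\eta$ is small. The argument can now be repeated with $s/2$ in place of $s$, and so on. It follows that $2^{jd}\sigma(2^{-j}B)\to0$, contrary to the blow-up theorem. This proves the lower bound for centres in $\partial^*\Omega$, and these are dense in $\Sigma$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $B=B(x,r)$ with $x\in\Sigma$ and $r<\rho$, and let $z_B=\fint_Bz\ud\sigma(z)$. There is a unit vector $e$ such that
\[
\fint_B\Big(\dist(\nu(y),\{e,-e\})+\frac{\abs{e\cdot(y-z_B)}}{r}\Big)\ud\sigma(y)\lesssim Nr^\alpha.
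\]
\end{lem}

\begin{proof}
Define a seminorm on $\R^n$ by $\|w\|=r^{-1}\fint_B\abs{w\cdot(z-z_B)}\ud\sigma(z)$. By Proposition \ref{prop:awf} and Lemma \ref{lem:reg},
\[
\fint_B\|\nu(y)\|\ud\sigma(y)\leq\frac2r\fint_B\fint_B\abs{\nu(y)\cdot(y-z)}\lesssim Nr^\alpha.
\]
Let $e$ minimize the seminorm on the unit sphere. Then $\|e\|\leq\|\nu(y)\|$, which bounds the second term of the claim.

Let $e'\perp e$ be a unit vector and $0<\kappa<1$. The set of $z\in B$ with $\abs{e\cdot(z-z_B)}+\abs{e'\cdot(z-z_B)}\leq\kappa r$ is covered by $O(\kappa^{1-d})$ balls of radius $\kappa r$. Its measure is thus $O(\kappa r^d)$, which is at most $\frac12\sigma(B)$ for a small fixed $\kappa$. Hence $2\|e'\|\geq\|e\|+\|e'\|\gtrsim1$. Every unit vector has the form $w=ae+a'e'$ with such an $e'$, and
\[
\dist(w,\{e,-e\})\leq\sqrt2\abs{a'}\lesssim\|a'e'\|\leq\|w\|+\|e\|\leq2\|w\|.
\]
Take $w=\nu(y)$ to bound the first term.
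\end{proof}

It remains to remove the ambiguity of sign. The relation between flatness, separation and the oscillation of the normal is a familiar theme of \cite{Sem,BE}; here we need a linear estimate.

\begin{lem}\label{lem:sign}
There is a dimensional constant $A\geq1$ such that every $B=B(x,r)$ with $x\in\Sigma$ and $5Ar<\rho$ satisfies $\int_B\abs{\nu-\ave{\nu}_B}\lesssim Nr^{d+\alpha}$.
\end{lem}

\begin{proof}
Using the Gauss--Green formula, define
\[
m(y,s)=\frac{c_d}{s^{d+2}}\int(s^2-\abs{z-y}^2)_+\nu(z)\ud\sigma(z)=-\frac{2c_d}{s^{d+2}}\int_{\Omega\cap B(y,s)}(z-y)\ud z.
\]
We choose $c_d$ so that, for a half-space with $y$ on its boundary, $m$ is the outer normal. The second formula shows that $m$ is continuous, that $m(y,s)\to\nu(y)$ as $s\to0$ for $y\in\partial^*\Omega$, and that $\abs{m(y,s)-m(y',s)}\lesssim\abs{y-y'}/s$ for $\abs{y-y'}\leq s$. We claim that
\begin{equation}\label{eq:m}
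\abs{m(y,s)}\geq\tfrac34,\qquad y\in\partial^*\Omega,\quad2s<\rho.
\end{equation}
Apply Lemma \ref{lem:flat} to $B(y,2s)$. By Lemma \ref{lem:reg}, a point of $\Sigma\cap B(y,s)$ at distance at least $\kappa s$ from the resulting hyperplane, with $\kappa\leq1$, forces $\kappa^{d+1}\lesssim\eta$. So $\Sigma\cap B(y,s)$ lies within $O(\eta^{1/n}s)$ of a hyperplane through $y$. The function $1_\Omega$ is a.e.\ constant on each of the two remaining caps. Up to a set of measure $O(\eta^{1/n}s^n)$, the set $\Omega\cap B(y,s)$ is therefore empty, the whole ball, or a half-ball. Thus $\abs{m(y,s)}$ is within $\frac14$ of $\{0,1\}$ if $\eta$ is small. It is continuous in $s$ and tends to $1$ as $s\to0$, so \eqref{eq:m} follows.

Let $R=Ar$, with $A$ so large that $\abs{m(y,R)-m(x,R)}\leq\frac14$ for $y\in B$. Take $e$ from Lemma \ref{lem:flat} for $B(x,2R)$, with its sign chosen so that $m(x,R)\cdot e\geq0$. Put
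\[
h=1_{B(x,2R)}\dist(\nu,\{e,-e\}),\qquad Y=\{y\in B\cap\partial^*\Omega:\nu(y)\cdot e<0\}.
\]
Then $\int h\lesssim Nr^{d+\alpha}$. For $y\in Y$, the quantity $m(y,s)\cdot e$ is negative for small $s$ and at least $-\frac14$ for $s=R$. So $\abs{m(y,s)\cdot e}\leq\frac14$ for some $s\leq R$. By \eqref{eq:m}, the component of $m(y,s)$ orthogonal to $e$ then has length at least $\frac12$. The first formula for $m$ now gives
\[
\int_{B(y,s)}h\gtrsim s^d\gtrsim\sigma(B(y,5s)).
\]
By the Vitali covering lemma, $\sigma(Y)\lesssim\int h$. Finally,
\[
\int_B\abs{\nu-\ave{\nu}_B}\leq2\int_B\abs{\nu-e}\leq2\int h+4\sigma(Y)\lesssim Nr^{d+\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Fix $\eta$ as above, and let $B=B(x,r)$ with $x\in\Sigma$. If $5Ar<\rho$, then $\calO^\alpha_\sigma(\nu;B)\lesssim N$ by Lemmas \ref{lem:reg} and \ref{lem:sign}. Otherwise $\rho<\infty$, and $N\sigma(B)^{\alpha/d}\gtrsim1$. Indeed, if $\alpha=0$ then $N>\eta$, while if $\alpha>0$ then $N\rho^\alpha=\eta$ and $\sigma(B)\gtrsim\rho^d$ by Lemma \ref{lem:reg}. In this case Proposition \ref{prop:growth} and \eqref{eq:size} give $\calO^\alpha_\sigma(\nu;B)\lesssim N$.
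\end{proof}

\subsection{Upper bound}
The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{prop}
Let $1<p<q<\infty$ and $\alpha/d=1/p-1/q$. If $\Norm{\nu}{\BMO^\alpha_\sigma}\leq L$ with $0<L<\infty$, then $\Norm{K}{L^p\to L^q}\lesssim_{p,q}L$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:holder}, for $x,y\in\partial^*\Omega$,
\[
\abs{k(x,y)}+\abs{k(y,x)}\lesssim_\alpha\Phi(\abs{x-y}),\qquad\Phi(r)=\min\{Lr^{\alpha-d},r^{-d}\}.
\]
For $B=B(x,r)$, inequality \eqref{eq:size} gives $\sigma(B)\leq r^d(\omega+L\sigma(B)^{\alpha/d})$. So either $\sigma(B)\leq2\omega r^d$ or $\sigma(B)^{1-\alpha/d}\leq2Lr^d$. In both cases
\[
\Phi(r)\,\sigma(B(x,r))^{1-\alpha/d}\lesssim L.
\]
As $\Phi$ is a decreasing bijection of $(0,\infty)$, this shows that $k(x,\cdot)$ and $k(\cdot,y)$ have $L^{s,\infty}(\sigma)$ quasi-norms $\lesssim_\alpha L$, where $1/s=1-\alpha/d$. Any kernel with these two bounds defines an operator from $L^p$ to $L^q$ of norm $\lesssim_{p,q}L$ when $1/p+1/s=1+1/q$; see \cite[Theorem 6.36]{Fol}. Apply this to $\abs{k}$.
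\end{proof}

\section{Uniform rectifiability}

\subsection{The plane}
Identify $\R^2$ with $\C$, so that $\calC$ has the kernel $a(x,y)=1/(y-x)$ and
\[
4\pi k(x,y)=\nu(y)a(x,y)+\overline{\nu(y)a(x,y)}.
\]
The first inequality of Theorem \ref{thm:plane} is then clear. For the second, put $b=\nu^2$. For real-valued $u$ we obtain
\begin{equation}\label{eq:twist}
\calC_\varepsilon(bu)=-\overline{\calC_\varepsilon u}+4\pi K_\varepsilon(\nu u),\qquad b\,\calC_\varepsilon u=-\overline{\calC_\varepsilon u}-4\pi\nu K_\varepsilon^*u.
\end{equation}
In particular, $[b,\calC_\varepsilon]u=-4\pi(K_\varepsilon(\nu u)+\nu K_\varepsilon^*u)$, which is exactly what Proposition \ref{prop:major} controls.

Let $c(x,y,z)$ be the inverse radius of the circle through $x,y,z$. For a measure $\mu$, let $c^2(\mu)$ be the integral of $c^2$ against $\mu\times\mu\times\mu$. Let $c^2_\varepsilon(\mu)$ be the same integral over the triples with all distances greater than $\varepsilon$. We use the following known facts; see also \cite[Chapters 2 and 3]{TolBook}.

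\begin{lem}[\cite{MV,Tol}]\label{lem:curv}
Let $\mu$ be a finite measure on $\C$ with $\mu(B(x,r))\leq\Lambda r$ for all balls. For a finite complex measure $\tau$, write $\calC_\varepsilon[\tau](x)=\int_{\abs{x-y}>\varepsilon}a(x,y)\ud\tau(y)$.
\begin{enumerate}[$(i)$]
\item $c_\varepsilon^2(\mu)=6\int\abs{\calC_\varepsilon[\mu]}^2\ud\mu+O(\Lambda^2\mu(\C))$.
\item If $c^2(\mu|_P)\leq\Lambda^2\mu(P)$ for all sets $P$, then $\mu(\{\abs{\calC_\varepsilon[\tau]}>t\})\lesssim\Lambda\|\tau\|/t$ for all $\tau$, $\varepsilon$ and $t$.
\end{enumerate}
\end{lem}

Assume \eqref{eq:off} with $\alpha=0$, and put $\Lambda=1+N$. By Proposition \ref{prop:growth}, $\sigma(B(x,r))\lesssim\Lambda r$. The next proof is a variant of the symmetrization in \cite{MV}. For a constant direction $\nu$, it corresponds to the known fact that one coordinate of the Cauchy kernel recovers the curvature; see \cite{CMPT}.

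\begin{prop}\label{prop:piece}
Every bounded set $E$ contains a set $G$ with $\sigma(G)\geq\frac18\sigma(E)$ such that $c^2(\sigma|_{G\cap P})\lesssim\Lambda^2\sigma(G\cap P)$ for all sets $P$.
\end{prop}

\begin{proof}
Let $\sigma(E)>0$, and take $u=u_\varepsilon$ from Proposition \ref{prop:major}. For distinct points,
\[
a(x,y)a(x,z)+a(y,x)a(y,z)+a(z,x)a(z,y)=0.
\]
Multiply this by $b(x)u(x)u(y)u(z)$ and integrate over the triples with all distances greater than $\varepsilon$. In the first term we may drop the condition $\abs{y-z}>\varepsilon$. On the added triples $\abs{x-z}\geq\frac12\abs{x-y}$, so the error is at most a constant times
\[
\int_E\int_{\abs{x-y}>\varepsilon}\frac{\Lambda\varepsilon}{\abs{x-y}^2}\ud\sigma(y)\ud\sigma(x)\lesssim\Lambda^2\sigma(E).
\]
The other two terms are treated in the same way, and we arrive at
\[
\int\big(b\,\calC_\varepsilon u+2\,\calC_\varepsilon(bu)\big)\,(\calC_\varepsilon u)\,u=O(\Lambda^2\sigma(E)).
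\]
By \eqref{eq:twist} and the choice of $u$, the first factor equals $-3\overline{\calC_\varepsilon u}+O(N)$ wherever $u>0$. The Cauchy--Schwarz inequality now gives $\int\abs{\calC_\varepsilon u}^2u\lesssim\Lambda^2\sigma(E)$. By Lemma \ref{lem:curv}$(i)$, we have $c_\varepsilon^2(u_\varepsilon\sigma)\lesssim\Lambda^2\sigma(E)$.

Let $u_0$ be a weak$^*$ limit of $u_\varepsilon$ in $L^\infty(\sigma|_E)$ along a sequence $\varepsilon\to0$. The triple tensor products also converge weak$^*$. For fixed $\delta>0$ and $\varepsilon<\delta$, we have $c_\delta^2(u_\varepsilon\sigma)\leq c_\varepsilon^2(u_\varepsilon\sigma)$, and the integrand on the left is bounded. Letting first $\varepsilon\to0$ and then $\delta\to0$, we get $c^2(u_0\sigma)\lesssim\Lambda^2\sigma(E)$. Also $0\leq u_0\leq1_E$ and $\int u_0\geq\frac12\sigma(E)$.

The set $H=\{u_0\geq\frac14\}$ therefore satisfies $\sigma(H)\geq\frac14\sigma(E)$ and $c^2(\sigma|_H)\lesssim\Lambda^2\sigma(E)$. By Chebyshev's inequality, $\iint_{H\times H}c^2(x,y,z)\ud\sigma(y)\ud\sigma(z)\lesssim\Lambda^2$ for all $x$ in a set $G\subset H$ with $\sigma(G)\geq\frac18\sigma(E)$. This set has the required property.
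\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $f\in L^1(\sigma)$, and let $E$ be a bounded subset of $\{\abs{\calC_\varepsilon f}>t\}$. Take $G$ from Proposition \ref{prop:piece}, and apply Lemma \ref{lem:curv}$(ii)$ to $\mu=\sigma|_G$ and $\tau=f\sigma$. This gives $\sigma(E)\leq8\sigma(G)\lesssim\Lambda\Norm{f}{L^1}/t$. So $\calC_\varepsilon$ and its transpose $-\calC_\varepsilon$ have weak type $(1,1)$ with constant $O(\Lambda)$.

The passage to $L^s$ is standard. Fix $\varepsilon$ and a large ball. Let $M<\infty$ be the best constant in
\[
\abs{\ave{\calC_\varepsilon f,g}}\leq M\sigma(F)^{1/s}\sigma(E)^{1/s'},\qquad\abs{f}\leq1_F,\quad\abs{g}\leq1_E,
\]
over subsets $E,F$ of that ball. If $\sigma(F)\leq\sigma(E)$, then $\abs{\calC_\varepsilon f}\lesssim\Lambda\sigma(F)/\sigma(E)$ on $E$ outside a subset of at most half its measure. The left side is then at most $(C\Lambda+2^{-1/s'}M)\sigma(F)^{1/s}\sigma(E)^{1/s'}$. If $\sigma(E)\leq\sigma(F)$, the transpose gives the same bound with $2^{-1/s}$ in place of $2^{-1/s'}$. Hence $M\lesssim_s\Lambda$ for every $1<s<\infty$, and interpolation gives $\Norm{\calC}{L^s\to L^s}\lesssim_s\Lambda$. The last assertion of the theorem follows from Theorem \ref{thm:known}$(ii)$.
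\end{proof}

\subsection{Higher dimensions}
Let $d\geq2$. We use the simple fact that, on the product of a Cantor set and a line, the Riesz transform along the line is bounded by symmetry. We place thin coins on a discrete version of this product, with their faces perpendicular to the line. In this subsection, constants may also depend on $p$.

Let $A_j\subset\Z^2$ consist of the sums $\sum_{m=0}^{j-1}4^ma_m$ with $a_m\in\{0,3\}^2$, and put
\[
Z_j=A_j\times\{0,\dots,4^j-1\}^{d-1}\subset\Z^n.
\]
Then $\#(Z_j\cap B(z,r))\sim r^d$ for $z\in Z_j$ and $1\leq r\leq4^j$. On $Z_j$ consider
\[
S_{i,\varepsilon}c(z)=\sum_{w\in Z_j,\ \abs{w-z}>\varepsilon}\frac{w_i-z_i}{\abs{w-z}^n}\,c(w),\qquad M_j=1+\max_{i\leq d}\sup_\varepsilon\Norm{S_{i,\varepsilon}}{\ell^2\to\ell^2}.
\]
By Calder\'on--Zygmund theory on spaces of homogeneous type \cite{CW}, the quantities $1+\sup_\varepsilon\Norm{S_{i,\varepsilon}}{\ell^p\to\ell^p}$ for different $p\in(1,\infty)$ are comparable, uniformly in $j$.

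\begin{lem}\label{lem:vertical}
We have $\Norm{S_{n,\varepsilon}}{\ell^p\to\ell^p}\lesssim1$, uniformly in $j$ and $\varepsilon$.
\end{lem}

\begin{proof}
It suffices to take $p=2$ and to replace the last factor of $Z_j$ by $\Z$. The larger set still has $O(r^d)$ points in each ball of radius $r\geq1$. Split the kernel by a smooth radial partition of unity into antisymmetric pieces $T_m$, $m\geq0$, supported where $\abs{w-z}\sim2^m$. The reflection $w_n\mapsto2z_n-w_n$ shows that all row and column sums of $T_m$ vanish. The kernel of $T_m$ has size $O(2^{-md})$ and gradient $O(2^{-mn})$. So the Schur test gives $\|T_mT_{m'}\|\lesssim2^{-\abs{m-m'}}$, and the Cotlar--Stein lemma bounds all partial sums of the $T_m$. The operator $S_{n,\varepsilon}$ differs from a tail of the series by boundedly many single-scale terms, which the Schur test also bounds.
\end{proof}

For $0<\delta\leq1$, define the coin and the cloud of coins
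\[
P_\delta=\{(x',t)\in\R^d\times\R:\abs{x'}<\tfrac18,\ \abs{t}<\tfrac\delta8\},\qquad\Omega_{j,\delta}=Z_j+P_\delta.
\]
The surfaces $\Gamma_z=z+\partial P_\delta\subset B(z,\frac14)$ are uniformly rectifiable, and $\partial\Omega_{j,\delta}$ is Ahlfors regular. The constants do not depend on $j$ or $\delta$.

\begin{lem}\label{lem:cloud}
On $\partial\Omega_{j,\delta}$ we have
\[
\max_i\Norm{\calR_i}{L^p\to L^p}\lesssim M_j,\qquad1+\Norm{K}{L^p\to L^p}\sim1+\delta^{1/p'}M_j.
\]
\end{lem}

\begin{proof}
Let $If(w)=\int_{\Gamma_w}f$. We claim that
\begin{equation}\label{eq:discrete}
\calR_{i,\varepsilon}f(x)=S_{i,\varepsilon}If(z)+\mathcal E_{i,\varepsilon}f(x)\quad\text{for }x\in\Gamma_z,\qquad\Norm{\mathcal E_{i,\varepsilon}}{L^p\to L^p}\lesssim1.
\end{equation}
The interaction of each $\Gamma_z$ with itself is bounded by Theorem \ref{thm:known}. For $x\in\Gamma_z$ and $y\in\Gamma_w$ with $z\neq w$, the two truncated kernels differ by $O(\abs{z-w}^{-n})$, plus a term $O(\varepsilon^{-d})$ that occurs only when $\abs{z-w}\sim\varepsilon$. Both satisfy the Schur test. This proves \eqref{eq:discrete}, and with Lemma \ref{lem:vertical} it gives the bound for $\calR_i$.

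By \eqref{eq:KR}, \eqref{eq:discrete} and Lemma \ref{lem:vertical}, the operator $\omega K_\varepsilon$ differs from $f\mapsto\sum_{i\leq d}S_{i,\varepsilon}I(\nu_if)$ by an operator of norm $O(1)$. For $i\leq d$, the function $\nu_i$ lives on the rims of the coins, and each rim has measure $\sim\delta$. Thus $\Norm{I(\nu_if)}{\ell^p}\lesssim\delta^{1/p'}\Norm{f}{L^p}$, which gives the upper bound for $K$.

Conversely, given $c\in\ell^p$ and $i\leq d$, let $f=\delta^{-1}c(w)\nu_i$ on $\Gamma_w$. Then $\Norm{f}{L^p}\sim\delta^{-1/p'}\Norm{c}{\ell^p}$. By symmetry, $I(\nu_lf)=0$ for $l\neq i$, while $I(\nu_if)$ is $c$ times a positive dimensional constant. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Put $\delta_j=M_j^{-p_0'}$ if $p_0>1$, and $\delta_j=e^{-M_j}$ if $p_0=1$. Let $\Omega_j'\subset B(2^{-j}e_1,2^{-j}/10)$ be a translate of a dilate of $\Omega_{j,\delta_j}$, of diameter $\sim2^{-j}$. Define
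\[
\Omega=B(0,1)\setminus\overline{\textstyle\bigcup_{j\geq1}\Omega_j'}.
\]
This is a bounded connected open set. Its boundary is the union of the unit sphere, the origin and the sets $\partial\Omega_j'$. It is Ahlfors regular, and $\sigma=\calH^d|_{\partial\Omega}$. Between different pieces, the kernels of $K$ and $\calR_i$ are $O((\abs{x}+\abs{y})^{-d})$. This kernel is bounded on $L^p(\sigma)$, by the Schur test with the function $\abs{x}^{-d/(pp')}$. So Lemma \ref{lem:cloud} and scale invariance give
\begin{equation}\label{eq:final}
\max_i\Norm{\calR_i}{L^p\to L^p}\lesssim\sup_jM_j,\qquad1+\Norm{K}{L^p\to L^p}\sim1+\sup_j\delta_j^{1/p'}M_j.
\end{equation}

For $c>0$, call $(x,r)$ bad if $\partial\Omega\cap B(x,r)$ does not lie within distance $cr$ of any hyperplane. If $\partial\Omega$ were uniformly rectifiable, the weak geometric lemma \cite{DS} would give
\[
\int_0^R\sigma\big(\{x\in B(x_0,R):(x,r)\text{ is bad}\}\big)\frac{\ud r}{r}\leq C(c)R^d
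\]
for all $x_0\in\partial\Omega$ and $R\leq1$. But for $0\leq m\leq j-2$, every point of $Z_j$ is a vertex of an $n$-dimensional cube of side $3\cdot4^m$ with all its vertices in $Z_j$. To see this, vary the digit $a_m$, and move by $\pm3\cdot4^m$ in the remaining coordinates. Hence, for a small fixed $c$, every point of $\partial\Omega_j'$ is bad at $j-O(1)$ dyadic scales below $2^{-j}$. For $x_0\in\partial\Omega_j'$ and $R\sim2^{-j}$ with $j$ large, the integral is then $\gtrsim jR^d$. So $\partial\Omega$ is not uniformly rectifiable.

By Theorem \ref{thm:known}$(ii)$ and \eqref{eq:final}, it follows that $\sup_jM_j=\infty$. If $p_0>1$, then $\delta_j^{1/p'}M_j=M_j^{1-p_0'/p'}$ is therefore bounded in $j$ exactly when $p\geq p_0$. If $p_0=1$, it is bounded for every $p>1$. Now \eqref{eq:final} completes the proof.
\end{proof}

\appendix

\section{A Campanato estimate for the normal}

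Here we show that the condition $\Norm{\nu}{\BMO^\alpha_\sigma}<\infty$ with $\alpha>0$ gives pointwise regularity, although no density bound is assumed. The arguments follow De Giorgi's theory, as presented in \cite{Giu,Mag}.

\begin{prop}\label{prop:holder}
Let $0<\alpha<d$ and $\Norm{\nu}{\BMO^\alpha_\sigma}\leq L$ with $0<L<\infty$. Then, for distinct $x,y\in\partial^*\Omega$,
\[
\abs{\nu(x)-\nu(y)}+\frac{\abs{\nu(y)\cdot(x-y)}}{\abs{x-y}}\lesssim_\alpha L\abs{x-y}^\alpha.
\]
\end{prop}

\begin{lem}\label{lem:up}
There is a dimensional constant $\varepsilon_0>0$ with the following property. If $B=B(x,2r)$ satisfies $\int_B\abs{\nu-\ave{\nu}_B}\leq\varepsilon_0r^d$ and $\abs{v(x,r)-\frac12}\leq\frac14$, then $\abs{v(x,2r)-\frac12}\leq\frac14$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $\Omega_j$ with $x=0$, $r=1$ and oscillation tending to zero. By \eqref{eq:size}, their perimeters in $B$ are bounded. Along a subsequence, $1_{\Omega_j}\to1_H$ in $L^1(B)$, the averages of their normals converge to a vector $a$, and their surface measures converge weak$^*$ in $B$ to some $\tau\geq0$. Then $\nabla1_H=-a\tau$ in $B$. So $1_H$ is a monotone function of $a\cdot y$, and $H$ is the intersection of $B$ with a half-space.

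The volume fractions of $H$ in $B(0,1)$ and $B(0,2)$ are therefore $\psi(t)$ and $\psi(t/2)$ for some $t$. Here $\psi(0)=\frac12$, and $\psi$ increases strictly from $0$ to $1$ on $[-1,1]$ and is constant on either side. This contradicts $\abs{\psi(t)-\frac12}\leq\frac14\leq\abs{\psi(t/2)-\frac12}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
Define $\rho$ by $L\rho^\alpha=\eta$, where $\eta$ is a small dimensional constant. Let $B=B(x,r)$ with $x\in\partial^*\Omega$ and $r\leq\rho$. By \eqref{eq:size}, the ratio $\theta=r^{-d}\sigma(B)$ satisfies $\theta\leq\omega+\eta(1+\theta)$, so $\theta\lesssim1$. Hence
\[
\int_B\abs{\nu-\ave{\nu}_B}\lesssim Lr^{d+\alpha}\leq\eta r^d.
\]
Since $v(x,2^{-j}r)\to\frac12$, repeated use of Lemma \ref{lem:up} gives $\abs{v(x,r)-\frac12}\leq\frac14$. By \eqref{eq:iso}, we get $\sigma(B)\sim r^d$, and thus $\fint_B\abs{\nu-\ave{\nu}_B}\lesssim Lr^\alpha$. Telescoping over dyadic radii gives $\abs{\nu(x)-\ave{\nu}_B}\lesssim_\alpha Lr^\alpha$. For $r=\abs{x-y}\leq\rho/2$, a comparison of the averages over $B(y,r)\subset B(x,2r)$ now gives $\abs{\nu(x)-\nu(y)}\lesssim_\alpha Lr^\alpha$. For $r>\rho/2$ this bound is trivial.

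For the second term, let $r=\abs{x-y}$ and $w=(x-y)/r$. Let $\delta\lesssim_\alpha Lr^\alpha$ be the supremum of $\abs{\nu-\nu(y)}$ over $\partial^*\Omega\cap B(y,2r)$. Suppose that $\nu(y)\cdot w>\delta$. Then $\nu\cdot w>0$ on $\partial^*\Omega\cap B(y,2r)$, so $\partial_w1_\Omega\leq0$ in this ball. For small $s$, the continuous function $v(\cdot,s)$ is then non-increasing along the segment from $y$ to $x$. In particular,
\[
v(x-sw,s)\leq v(y+sw,s).
\]
By the blow-up theorem at $x$ and at $y$, as $s\to0$ the left side has a limit greater than $\frac12$, and the right side has a limit smaller than $\frac12$. This is a contradiction. The case $\nu(y)\cdot w<-\delta$ is excluded by passing to the complement of $\Omega$. Hence $\abs{\nu(y)\cdot w}\leq\delta$.
\end{proof}

\end{document}
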